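# A short proof of the Pólya-type inequalities on spheres and hemispheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freitas, Mao and Salavessa determined when Pólya's inequality holds at the two ends of each multiple eigenvalue of a hemisphere. They also proved sharp corrected inequalities on hemispheres and spheres. We give a short, self-contained proof of all seven of their main theorems. The main tools are the arithmetic–geometric mean inequality (AM–GM) and the concavity of $k^{2/n}$. No computer calculation or dimension-by-dimension check is needed. The argument also makes their threshold $K_n$ explicit and proves their conjecture that $\mathbb S^n$ satisfies a reversed Li–Yau inequality for all $n\ge5$.

## 1. Statements

Fix $n\ge2$. Let $\lambda_1\le\lambda_2\le\cdots$ and $\mu_0\le\mu_1\le\cdots$ be the Dirichlet and Neumann eigenvalues of the unit hemisphere $\mathbb S^n_+$. Let $\nu_0\le\nu_1\le\cdots$ be the eigenvalues of $\mathbb S^n$. Each of these eigenvalues has the form
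$$\Lambda_K=K(K+n-1),\qquad K=0,1,2,\dots$$
For each of the three problems, the *$K$-th chain* is the interval of indices $k$ whose eigenvalue is $\Lambda_K$. A limit "along first indices" or "along last indices" is taken over that end of the $K$-th chain as $K\to\infty$.

The Weyl term of an $n$-manifold $M$ is $4\pi^2\big(k/(\omega_n|M|)\big)^{2/n}$, where $\omega_n$ is the volume of the unit ball. Since $\omega_n|\mathbb S^n_+|=(2\pi)^n/n!$, the Weyl terms of $\mathbb S^n_+$ and $\mathbb S^n$ are, respectively,
$$W(k)=(n!\,k)^{2/n},\qquad V(k)=(n!\,k/2)^{2/n}.$$
Put
$$c=\frac{(n-1)(n-2)}6,\qquad b=\frac{n(n-2)}4,\qquad \kappa_n=\frac{4^{1/n}(n+1)(n+2)}{12}-(n-1).$$
The letters A–G below match Theorems A–G of [FMS].

**Theorem 1 (hemispheres).**

**(A)** Pólya's inequality $\lambda_k\ge W(k)$ behaves as follows.

1. For $n=2$ it holds for all $k$.
2. For $n\ge3$ it fails at the last index of every chain. In particular, $\lambda_1<(n!)^{2/n}$.
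3. It holds at the first index of the $K$-th chain whenever $K\ge\max(2,\kappa_n)$. Let $K_n\ge2$ be the least integer such that it holds at the first index of every chain with $K\ge K_n$. Then $K_n=2$ for $n\le8$, and $K_9=3$.

**(B)** For all $k\ge1$, $\lambda_k\ge W(k)-c$. Along last indices, $\lambda_k-W(k)$ tends to $-c$, and it vanishes there if $n=2$.

**(C)** For all $k\ge1$,
$$\lambda_k\le W(k-1)+2\sqrt{W(k-1)}+n,$$
with equality at $k=1$. Along first indices, $\dfrac{\lambda_k-W(k-1)}{2\sqrt{W(k-1)}}\to1$.

**(D)** For all $k\ge0$,
$$W(k+1)-2\sqrt{W(k+1)}-\frac{(n-2)(n+5)}6\le\mu_k\le W(k).$$
Equality holds on the right for $k=0$ and, when $n=2$, for all $k=j(j+1)/2$. Along first indices, $W(k)-\mu_k\to c$. Along last indices, $\dfrac{W(k+1)-\mu_k}{2\sqrt{W(k+1)}}\to1$.

**(E)** For every integer $p\ge1$, the Dirichlet eigenvalues of the wedge of angle $\pi/p$ in $\mathbb S^2$ satisfy Pólya's inequality.

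**Theorem 2 (spheres, F).** For all $k\ge0$,
$$V(k+1)-\sqrt{V(k+1)}-b\le\nu_k\le V(k)+\sqrt{V(k)}.$$
Along first indices, $\dfrac{\nu_k-V(k)}{\sqrt{V(k)}}\to1$. Along last indices, $\dfrac{V(k+1)-\nu_k}{\sqrt{V(k+1)}}\to1$.

**Theorem 3 (averages, G).** For $k\ge1$ let $A_k=\frac1{k+1}\sum_{j=0}^k\nu_j$.

(i) If $n=2$, then
$$\frac k2+\frac{k}{2(k+1)}\left|\sin\big(\pi\sqrt{k+1}\big)\right|\le A_k\le\frac k2+\frac12 .$$

(ii) If $n\ge4$, then
$$A_k\le\frac n{n+2}V(k)-\delta,\qquad \delta=\frac4{\sqrt3}-2=0.309\ldots,$$
with equality exactly when $(n,k)=(4,1)$.

## 2. Previous work and what is new

Bérard and Besson [BB] proved both Pólya inequalities on $\mathbb S^2_+$. Apart from the strengthenings listed below, Theorems 1–3 are due to Freitas, Mao and Salavessa [FMS].

Buoso, Luzzini, Provenzano and Stubbe [BLPS] give other proofs of (A)1, of the failure of the Dirichlet inequality for $n\ge3$, and of the Neumann Pólya inequality. They also prove sharp shifted bounds for Riesz means. These particular parts of Theorem 1 were already easy.

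For averages, $k/2\le A_k\le(k+1)/2$ on $\mathbb S^2$ is known from Strichartz [S] and Ilyin–Laptev [IL]. The bound $A_k\le\frac n{n+2}V(k+1)$ in all dimensions is proved in [IL].

For the full statements, and in particular for (A)3 and (G), I know of no proof other than that of [FMS]. The recent sequel [FS] continues to use the key estimate [FMS, Lemma A.1].

**The simplifications.**

- *Part (A)3.* In [FMS] a polynomial of degree $2n-1$ is expanded in elementary symmetric functions. Its leading coefficient gives the existence of $K_n$, and the low dimensions are checked one polynomial at a time. Here one use of concavity gives inequality (4), which covers all $n$ and all $K\ge2$ and is accurate enough to give the stated values of $K_n$.
- *The key estimate.* The proof of [FMS, Lemma A.1] separates even and odd $n$, and the odd case needs a specially constructed auxiliary inequality. Squaring before pairing the factors removes both steps. It also gives the expansion behind every limit in Theorem 1.
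- *Averages.* For $\mathbb S^4$, [FMS] minimise a two-variable polynomial of degree 10, which requires locating the roots of a polynomial of degree 11. For $\mathbb S^2$ they check a list of cases numerically. We use one AM–GM inequality for all $n\ge4$, and complete a square for $n=2$.

**The strengthenings.**

- The explicit threshold $\kappa_n$ is new. It is asymptotically optimal, since $K_n\sim n^2/12$ (see the end of Section 4).
- The lower bound in Theorem 2 holds for every $k$. In [FMS] it is stated for $k\ge2n^n/n!-1$, with the larger quantity $\frac{(n+1)^2}4+\frac{n^2}{\sqrt{V(k+1)}-n}$ in place of $b$.
- In [FMS], Theorem 3(ii) is proved for $n=4$, with $\frac{2}{\sqrt{3k}\,(k+1)^2}$ in place of $\delta$. That remainder is at most $\frac1{2\sqrt3}<\delta$. The reversed inequality for $n\ge5$ is conjectured there, and I have not found a proof of it in the literature.

**Borrowed ideas.** Pairing opposite factors of a product is classical, as in the usual proof of $(n!)^2\ge n^n$. It is combined with AM–GM in [FMS], and related product estimates occur in [IL, BLPS]. Part (E) uses Pólya's tiling argument [P], as in [FMS]. Formula (6) is from [IL], and we reprove it. The AM–GM step in Section 6 is a form of the usual Legendre duality between Riesz means and eigenvalue sums.

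## 3. The spectra and a geometric mean

The only fact we quote about the three spectra is classical [BGM, BB]. The eigenfunctions of $\mathbb S^n$ are the restrictions of homogeneous harmonic polynomials on $\mathbb R^{n+1}$, and degree $K$ gives the eigenvalue $\Lambda_K$. Those odd in $x_{n+1}$ give the Dirichlet eigenfunctions of $\mathbb S^n_+$, and those even in $x_{n+1}$ give the Neumann eigenfunctions.

A polynomial $\sum_i x_{n+1}^i\,p_i(x_1,\dots,x_n)$ is harmonic exactly when $(i+1)(i+2)p_{i+2}=-\Delta p_i$ for all $i$. So the even harmonics of degree $K$ correspond to arbitrary homogeneous $p_0$ of degree $K$. The odd ones correspond to arbitrary homogeneous $p_1$ of degree $K-1$. The number of monomials of degree less than $K$ in $n$ variables is
$$B_K=\frac{K(K+1)\cdots(K+n-1)}{n!}.$$
Put $T_0=0$ and $T_K=B_{K-1}+B_K$ for $K\ge1$. The chains are then
$$
\begin{aligned}
\lambda_k=\Lambda_K&\iff B_{K-1}<k\le B_K &&(K\ge1),\\
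\mu_k=\Lambda_K&\iff B_K\le k<B_{K+1} &&(K\ge0),\\
\nu_k=\Lambda_K&\iff T_K\le k<T_{K+1} &&(K\ge0).
\end{aligned}\tag{1}
$$
We use freely that $\Lambda_{K+1}-\Lambda_K=2K+n$ and $\Lambda_K\ge K^2$.

**Lemma.** Let $G_K=W(B_K)$. For all $K\ge0$,
$$\Lambda_K\le G_K\le\Lambda_K+c.\tag{2}$$
The left inequality is strict if $n\ge3$ and $K\ge1$. Moreover, $G_K-\Lambda_K\to c$ as $K\to\infty$.

*Proof.* Multiplying the product $n!B_K$ by its reverse gives
$$G_K^{\,n}=\prod_{j=0}^{n-1}(K+j)(K+n-1-j)=\prod_{j=0}^{n-1}(\Lambda_K+a_j),\qquad a_j=j(n-1-j).\tag{3}$$
Thus $G_K$ is the geometric mean of the numbers $\Lambda_K+a_j$. All $a_j$ are nonnegative, and $a_1>0$ if $n\ge3$. This gives the lower bound and its strictness. The mean of the $a_j$ is $\frac{(n-1)^2}2-\frac{(n-1)(2n-1)}6=c$, so the upper bound is AM–GM. Finally,
$$G_K=\Lambda_K\prod_j(1+a_j/\Lambda_K)^{1/n}=\Lambda_K+c+O(1/\Lambda_K).\qquad\square$$

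In particular, $\sqrt{G_K}\ge K$ and $\sqrt{G_K}\sim K$.

## 4. Proof of Theorem 1

**Parts (A)1, (A)2 and (B).** By (1), on the $K$-th chain $W(k)-\lambda_k$ is largest at the last index $k=B_K$, where it equals $G_K-\Lambda_K$. All three assertions now follow from the Lemma, since $c=0$ for $n=2$ and $B_1=1$.

**Part (A)3.** Let $K\ge2$, with first index $k=B_{K-1}+1\ge2$. Since $W$ is concave,
$$W(k)-W(k-1)\le W(2)-W(1)=(4^{1/n}-1)\,G_1 .$$
By (2), $W(k-1)=G_{K-1}\le\Lambda_{K-1}+c$ and $G_1\le n+c=(n+1)(n+2)/6$. Hence
$$W(k)\le\Lambda_{K-1}-n+4^{1/n}(n+c)=\lambda_k-2(K-\kappa_n).\tag{4}$$
This gives Pólya's inequality whenever $K\ge\kappa_n$.

To find the stated values of $K_n$, write
$$\kappa_n=2+(n+1)\Big(\frac{h(n)}{12}-1\Big),\qquad h(x)=(x+2)\,4^{1/x}.$$
The function $h$ is convex for $x>0$, because $x4^{1/x}$ and $4^{1/x}$ are convex. Since $(6/5)^4>2$, we have $4^{1/9}<4^{1/8}<6/5$.

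- We have $h(2)=8$ and $h(8)<12$. By convexity $\kappa_n<2$, and so $K_n=2$, for $2\le n\le8$.
- We have $h(9)<66/5$, so $\kappa_9<3$. For $n=9$ the inequality fails at $\lambda_2=\Lambda_2=20$, because $20^{9/2}<20^4\cdot4.5=720000<725760=2\cdot9!$. Hence $K_9=3$.

**Part (C).** On the $K$-th chain, $W(k-1)\ge G_{K-1}\ge\Lambda_{K-1}\ge(K-1)^2$. Therefore
$$\lambda_k=\Lambda_{K-1}+2(K-1)+n\le W(k-1)+2\sqrt{W(k-1)}+n.$$
Both sides equal $n$ when $k=1$. At the first index, the quotient in (C) is
$$\frac{\Lambda_K-G_{K-1}}{2\sqrt{G_{K-1}}}=\frac{2K+O(1)}{2\sqrt{G_{K-1}}}\to1.$$

**Part (D).** On the $K$-th chain, $\mu_k=\Lambda_K\le G_K\le W(k)$. At the first index $k=B_K$ we have $W(k)-\mu_k=G_K-\Lambda_K$. This tends to $c$. It vanishes if $K=0$, and also if $n=2$, in which case $B_K=K(K+1)/2$.

For the lower bound, note that $1\le W(k+1)\le G_{K+1}$ and that $t-2\sqrt t$ increases for $t\ge1$. Thus
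$$W(k+1)-2\sqrt{W(k+1)}\le G_{K+1}-2\sqrt{G_{K+1}}\le\Lambda_{K+1}+c-2(K+1)=\mu_k+c+n-2,$$
and $c+n-2=(n-2)(n+5)/6$. At the last index, the quotient in (D) is $(G_{K+1}-\Lambda_K)/(2\sqrt{G_{K+1}})$, which tends to $1$ as in (C).

**Part (E).** The hemisphere contains $p$ disjoint copies of the open wedge $\Omega$. Extend the first $k$ Dirichlet eigenfunctions of each copy by zero. They span a $pk$-dimensional subspace of $H^1_0(\mathbb S^2_+)$ on which the Rayleigh quotient is at most $\lambda_k(\Omega)$. By the min–max principle and (A)1,
$$\lambda_k(\Omega)\ge\lambda_{pk}\ge2pk=4\pi k/|\Omega|.\qquad\square$$

**Remark: $K_n\sim n^2/12$ as $n\to\infty$.** The upper bound follows from $\kappa_n\sim n^2/12$. For the lower bound, fix $0<\theta<1$ and put $K=\lfloor\theta n^2/12\rfloor$ and $L=\Lambda_{K-1}$. By (3), the bounds $t\ge\log(1+t)\ge t/(1+t)$, and $a_j\le n^2$,
$$G_{K-1}-L\ \ge\ L\log\frac{G_{K-1}}L\ =\ \frac Ln\sum_j\log\Big(1+\frac{a_j}L\Big)\ \ge\ \frac{cL}{L+n^2}\ \sim\ \frac{n^2}6 .$$
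On the other hand, $\Lambda_K-L\sim\theta n^2/6$. So $G_{K-1}>\Lambda_K$ for large $n$. Pólya's inequality then fails on the whole $K$-th chain, and $K_n>K$.

## 5. Proof of Theorem 2

For $K\ge1$ we have $n!\,T_K/2=(K+\frac n2-1)\,K(K+1)\cdots(K+n-2)$. Pairing as in (3) gives
$$V(T_K)^n=\Big(K+\frac n2-1\Big)^2\ \prod_{j=0}^{n-2}(K+j)(K+n-2-j).$$
The right side consists of $n$ products, each of two numbers in $[K,K+n-2]$ with sum $2K+n-2$. Hence
$$K(K+n-2)\le V(T_K)\le\Big(K+\frac n2-1\Big)^2.\tag{5}$$
This also holds for $K=0$.

Let $\nu_k=\Lambda_K$. By (1) and (5), $V(k)\ge K(K+n-2)\ge K^2$, so
$$V(k)+\sqrt{V(k)}\ge K(K+n-2)+K=\nu_k.$$
Likewise $1\le\sqrt{V(k+1)}\le\sqrt{V(T_{K+1})}\le K+\frac n2$, so
$$V(k+1)-\sqrt{V(k+1)}\le\Big(K+\frac n2\Big)\Big(K+\frac n2-1\Big)=\nu_k+b.$$

The two bounds in (5) differ by a constant independent of $K$. So each of $\Lambda_K-V(T_K)$, $V(T_{K+1})-\Lambda_K$ and $\sqrt{V(T_K)}$ equals $K+O(1)$. This gives both limits. $\square$

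## 6. Proof of Theorem 3

For $k$ in the $K$-th chain, the sum $R_K=\sum_{j\le k}(\Lambda_K-\nu_j)$ does not depend on $k$. It satisfies $R_0=0$ and $R_{K+1}-R_K=(2K+n)T_{K+1}$. The relation $KB_{K+1}=(K+n)B_K$ gives
$$(n+2)T_{K+1}=(2K+n+2)B_{K+1}-(2K+n-2)B_K.$$
Multiplying by $2K+n$ and telescoping, we obtain
$$(n+2)R_K=(2K+n)(2K+n-2)B_K=4(\Lambda_K+b)B_K.$$
Writing $\Lambda=\Lambda_K=\nu_k$, we conclude that
$$A_k=\Lambda-\frac{2u}{n+2},\qquad u=\frac{2(\Lambda+b)B_K}{k+1}.\tag{6}$$

**Part (i).** Here $b=0$, $B_K=\Lambda/2$ and $T_K=K^2$. Put $s=\sqrt{k+1}\in(K,K+1]$. Then (6) becomes
$$A_k=\frac k2+\frac{D}{2s^2},\qquad D=s^2-(s^2-\Lambda)^2.$$
The upper bound follows from $D\le s^2$. The lower bound is the inequality $D\ge(s^2-1)|\sin\pi s|$.

Put $y=2(s-K)-1\in(-1,1]$ and $q=1-y^2\in[0,1]$. Since $\Lambda=(s-y/2)^2-1/4$, we have $s^2-\Lambda=sy+q/4$. Hence
$$D=q\Big(s^2-\frac{sy}2-\frac q{16}\Big).$$
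Euler's product for the cosine gives
$$|\sin\pi s|=\cos\frac{\pi y}2=\prod_{m\ge1}\Big(1-\frac{y^2}{(2m-1)^2}\Big)\le q\Big(1-\frac{y^2}9\Big).$$
Therefore
$$D-(s^2-1)|\sin\pi s|\ \ge\ q\left[\Big(\frac{sy}3-\frac34\Big)^2+\frac7{16}-\frac q{16}-\frac{y^2}9\right]\ \ge\ 0.$$

**Part (ii).** Let $n\ge4$ and put $E=\frac n{n+2}V(k)-A_k$.

First let $k=1$, so that $A_1=n/2$. For $n=4$ we get $E=\delta$. For $n\ge5$, (5) gives $V(1)\ge n-1$, so
$$E\ge\frac{n(n-4)}{2(n+2)}\ge\frac5{14}>\delta.$$

Now let $k\ge2$. Then $k\ge2\Lambda/n$. This is clear for $K=1$, where $\Lambda=n$. For $K\ge2$,
$$k\ge B_K=\frac\Lambda n\prod_{j=1}^{n-2}\frac{K+j}{1+j}\ge\frac\Lambda n\cdot\frac32\cdot\frac43=\frac{2\Lambda}n.$$
Since $b\ge n/2$, it follows that $bk\ge\Lambda$. Hence
$$V(k)^{n/2}\,u=G_K^{\,n/2}\,\frac{k(\Lambda+b)}{k+1}\ge G_K^{\,n/2}\Lambda.$$
In (3) we have $a_j\ge2$ for $1\le j\le n-2$, so $G_K^{\,n}\ge\Lambda^2(\Lambda+2)^{n-2}$. By (6) and AM–GM,
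$$E+\Lambda=\frac{nV(k)+2u}{n+2}\ge\big(V(k)^nu^2\big)^{\frac1{n+2}}\ge\Lambda\Big(1+\frac2\Lambda\Big)^{\frac{n-2}{n+2}}\ge(\Lambda^3+2\Lambda^2)^{1/3}\ge\Lambda+\frac12 .$$
The last two steps use $\frac{n-2}{n+2}\ge\frac13$ and $\Lambda\ge4$. Thus $E\ge\frac12>\delta$. $\square$
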